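\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\def\esp{\mathbb{E}}
\def\pr{\mathbb{P}}
\def\var{\operatorname{Var}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}_n}
\def\X{\boldsymbol{X}}
\def\Y{\boldsymbol{Y}}
\def\Z{\boldsymbol{Z}}
\def\x{\boldsymbol{x}}
\def\y{\boldsymbol{y}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{A short proof of the criterion for unlimited growth\\ of critical multidimensional stochastic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Adam's criterion for unlimited growth of critical multidimensional stochastic difference equations. Both halves of the criterion follow from a single one-step inequality, satisfied by a small power of the total mass multiplied by a bounded weight. The proof also shows that two of the five original assumptions can be dropped.
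\end{abstract}

\tableofcontents

\section{Introduction}

Consider random row vectors $\X_n$ in $\R_+^d$, with natural filtration $(\F)$, which evolve according to
\begin{equation}\label{rec}
\X_{n+1}=\X_nM+g(\X_n)+\xi_n,\qquad n\in\N.
\end{equation}
Here $M$ is a primitive $d\times d$ matrix with non-negative entries, the drift $g$ maps $\R_+^d$ to $\R_+^d$, and the noise satisfies $\esp(\xi_n\mid\F)=0$. The question is whether $\|\X_n\|$ can tend to infinity, where $\|\cdot\|$ is the Euclidean norm.

The model is called critical when the Perron root of $M$ is $1$, which we assume throughout. By the Perron--Frobenius theorem \cite[Theorems 1.1 and 1.2]{seneta}, there are then a column vector $u$ and a row vector $v$, with positive entries, and a number $\lambda\in(0,1)$ such that
\begin{equation}\label{PF}
Mu=u,\qquad vM=v,\qquad vu=\|u\|=1,\qquad \sup_{j\geq0}\lambda^{-j}\|M^j-uv\|<\infty.
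\end{equation}
We think of $\X_nu$ as the total mass. The process is not required to be Markovian, but we suppose that, for some function $\sigma^2$,
\[
\esp\big((\xi_nu)^2\mid\F\big)=\sigma^2(\X_n).
\]

In dimension one, the answer is due to Lamperti \cite{lamperti} and Kersting \cite{kersting86}, and it depends on the comparison of $2xg(x)$ with $\sigma^2(x)$. Klebaner \cite{klebaner89,klebaner91} found sufficient conditions for multitype branching processes. Adam \cite{adam} proved that, when $g$ and $\sigma^2$ behave like powers of the mass, it is enough to make the comparison along the ray spanned by $v$. His proof follows $\log(\X_nu)$ and $1/\log(\X_nu)$ over blocks of $k$ steps. It needs moment estimates for these blocks, then further arguments to exclude finite limits and to pass from subsequences to the whole sequence.

The closest work to ours, and the simplest earlier proof that we know, is Kersting's \cite{kersting17}. He obtains a more general criterion, which we do not reprove. He avoids blocks by adding to the Lyapunov function a term quadratic in the distance to the ray, measured in a norm for which $M$ contracts this distance. The two halves of the criterion require separate drift computations. For the growth half he uses $d+2$ Lyapunov functions at once, together with an assumption that rules out large finite limits.

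Our aim is to obtain the whole of Adam's theorem from one Lyapunov function and one computation. The function is
\[
V_n=(1+\X_nu)^\theta\,W_n,
\]
where $\theta$ is small, positive for one half of the theorem and negative for the other. The weight $W_n$ is bounded and \emph{equal to $1$ on a thin cone around the ray}. Unless the relative size of the perturbation $g(\X_n)+\xi_n$ exceeds a fixed threshold, the weight does not increase, and far enough outside the cone it shrinks by a fixed factor. This is a pathwise fact, so the noise transverse to the ray never has to be balanced against the drift. What remains is the one-dimensional Taylor expansion. The resulting inequality is strict, which excludes finite limits with no further work.

The idea of working in one step, with a contracted distance to the ray, is taken from \cite{kersting17}. Power Lyapunov functions are classical in dimension one \cite{mpw}. They are used with a strict drift for one-dimensional growth models in \cite[Lemma 2.1]{adamslow}, and with a correction term for walks on a half strip in \cite{lowade}. The stopping argument of Section \ref{sec:proof} is the standard one. Our contribution is the choice of the weight and the short common proof that it allows.

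Section \ref{sec:criterion} states the criterion and deduces it from one lemma. Section \ref{sec:appl} recalls the applications to branching processes. The lemma is proved in Section \ref{sec:lemma}.

\section{Criterion for unlimited growth}\label{sec:criterion}

\subsection{Assumptions}

Write $\y=\x(\mathrm I-uv)=\x-(\x u)v$ for the part of $\x$ transverse to the ray, and likewise $\Y_n=\X_n(\mathrm I-uv)$. The following three assumptions are those of \cite{adam}.

First, for some $\alpha\in(-1,1)$ and some positive constants $c_1,c_2,d_1,d_2$, as $\|\x\|\to\infty$ in $\R_+^d$,
\begin{equation}\tag{A1}\label{A1}
\begin{cases}
g(\x)u=c_1(\x u)^\alpha+h_1(\y)+o\big((\x u)^\alpha\big),\\
\sigma^2(\x)=d_1(\x u)^{1+\alpha}+h_2(\y)+o\big((\x u)^{1+\alpha}\big),
\end{cases}
\end{equation}
where $|h_2(\y)|\leq d_2\|\y\|^{1+\alpha}$, and where $|h_1(\y)|\leq c_2\|\y\|^\alpha$ if $\alpha>0$ and $h_1\equiv0$ if $\alpha\leq0$.

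Second, for some $\delta>0$, some $A_1>0$ and every $n$,
\begin{equation}\tag{A2}\label{A2}
\esp\big(\|\xi_n\|^{p}\mid\F\big)\leq A_1\sigma^{p}(\X_n),\qquad p=2+\delta.
\end{equation}
By Jensen's inequality we may take $\delta\leq1$, and we do so.

Third, for the growth half only, the process can reach arbitrarily high levels:
\begin{equation}\tag{A3}\label{A3}
\text{for every $K>0$ there is $m\in\N$ such that }\pr(\X_mu\geq K)>0.
\end{equation}

From now on, $C$ denotes a deterministic constant, independent of $n$, which may change from one occurrence to the next. As $u$ has positive entries, $\x u\leq\|\x\|\leq C\,\x u$ on $\R_+^d$. In particular $\|\y\|\leq C\,\x u$ and $\|g(\x)\|\leq C\,g(\x)u$. Hence \eqref{A1} and \eqref{A2} have the following consequences, and we shall use them only in this form.
\begin{itemize}
\item[(B1)] The ratios $g(\x)u/(\x u)^\alpha$ and $\sigma^2(\x)/(\x u)^{1+\alpha}$ are bounded for large $\x u$. They tend to $c_1$ and $d_1$ when $\x u\to\infty$ and $\|\y\|/\x u\to0$.
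\item[(B2)] $\esp\big(\|g(\X_n)+\xi_n\|^p\mid\F\big)\leq C(\X_nu)^{(1+\alpha)p/2}$ when $\X_nu$ is large.
\end{itemize}

\subsection{Main theorem}

\begin{thm}[Unlimited growth criterion]\label{main}
Suppose that \eqref{A1} and \eqref{A2} hold.
\begin{enumerate}[i)]
\item If $c_1<d_1/2$, there is a constant $s$ such that $\liminf_n\X_nu\leq s$ almost surely. In particular, $\pr(\|\X_n\|\to\infty)=0$.
\item If $c_1>d_1/2$ and \eqref{A3} holds, then $\pr(\|\X_n\|\to\infty)>0$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 2.1]{adam}. There, part ii) is stated under two more assumptions: (A4), a local lower bound on $g(\x)u$, and (A5), local boundedness of $\sigma^2$. We need neither.

\subsection{Proof of the theorem}\label{sec:proof}

Put $S_n=1+\X_nu$. Thus $S_n\geq1$, and $\|\X_n\|\to\infty$ if and only if $S_n\to\infty$. The following lemma provides the Lyapunov function; its proof is in Section \ref{sec:lemma}.

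\begin{lemma}\label{key}
Suppose that \eqref{A1} and \eqref{A2} hold and that $c_1\neq d_1/2$. There are a number $\theta\neq0$ with the sign of $d_1/2-c_1$, positive constants $b,\kappa,s$, and an adapted sequence $(V_n)$ such that $S_n^\theta\leq V_n\leq bS_n^\theta$ and
\begin{equation}\label{drift}
\esp(V_{n+1}\mid\F)\leq\big(1-\kappa S_n^{\alpha-1}\big)V_n\quad\text{on }\{S_n>s\}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $m\in\N$ and let $\tau=\inf\{n\geq m:S_n\leq s\}$. By \eqref{drift},
\[
U_n=\frac1{V_m}\Big(V_{n\wedge\tau}+\kappa\sum_{m\leq j<n\wedge\tau}S_j^{\alpha-1}V_j\Big),\qquad n\geq m,
\]
is a non-negative supermartingale with $U_m=1$. It therefore converges almost surely to a finite limit $U_\infty$, and $\esp(U_\infty\mid\mathcal F_m)\leq1$. On $\{\tau=\infty\}$ it follows that $(S_n^\theta)$ is bounded and that $\sum_jS_j^{\theta+\alpha-1}<\infty$. The convergence of this series allows only finitely many visits of $(S_j)$ to any interval $[1,K]$. Hence
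\begin{equation}\label{alt}
\sup_nS_n^\theta<\infty\quad\text{and}\quad S_n\to\infty\qquad\text{almost surely on }\{\tau=\infty\}.
\end{equation}

i) Here $\theta>0$, so the two properties in \eqref{alt} are incompatible. Thus $\tau<\infty$ almost surely for every $m$, and $\liminf_nS_n\leq s$.

ii) Here $\theta<0$. On $\{\tau<\infty\}$ we have $U_\infty\geq V_\tau/V_m\geq s^\theta/(bS_m^\theta)$, whence
\[
\pr(\tau<\infty\mid\mathcal F_m)\leq b\,(s/S_m)^{|\theta|}.
\]
By \eqref{A3}, we can choose $m$ so that the right-hand side is less than $1$ with positive probability. Then $\pr(\tau=\infty)>0$, and \eqref{alt} gives the result.
\end{proof}

\section{Applications}\label{sec:appl}

The two applications in \cite{adam} can be checked together. Let $(\X_n)$ be a Markov chain on $\N^d$ with the following transitions. In state $\x$, each individual of type $i$ is replaced by a copy of a random vector $\zeta_i(\x)\in\N^d$, and a vector $\zeta_0(\x)\in\N^d$ of immigrants is added, all independently. Suppose that $\esp\|\zeta_i(\x)\|^p$ is bounded in $i$ and $\x$ for some $p\in(2,3]$. Suppose also that the mean of the next state is $\x M+g(\x)$, with $g(\x)\in\R_+^d$, and that as $\|\x\|\to\infty$,
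\[
g(\x)u\to c_1,\qquad \var\big(\zeta_i(\x)u\big)\to\gamma_i\quad(1\leq i\leq d).
\]

\begin{proposition}
If $2c_1<\sum_iv_i\gamma_i$, the chain almost surely visits some fixed finite set infinitely often. If $2c_1>\sum_iv_i\gamma_i$ and \eqref{A3} holds, then $\pr(\|\X_n\|\to\infty)>0$.
\end{proposition}

\begin{proof}
By independence, $\sigma^2(\x)=\sum_ix_i\gamma_i+o(\|\x\|)$. Since $\x=(\x u)v+\y$, (B1) holds on $\N^d$ with $\alpha=0$ and $d_1=\sum_iv_i\gamma_i$. By the Marcinkiewicz--Zygmund inequality, a sum of $l$ independent centred variables with $p$-th absolute moments at most $A$ has $p$-th absolute moment at most $C_pAl^{p/2}$. This gives (B2), so the proof of Theorem \ref{main} applies.
\end{proof}

For an irreducible multitype Galton--Watson process with immigration, this is the recurrence--transience criterion away from the boundary case; Kawazu \cite{kawazu} proved it under weaker moment conditions. For a state-dependent process in which $0$ is absorbing and accessible from every state, the first case gives almost sure extinction and the second gives survival with positive probability, as in \cite[Section 3.2]{adam}.

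\section{Proof of Lemma \ref{key}}\label{sec:lemma}

The symbols $O$ and $o$ refer to $S_n\to\infty$, with deterministic bounds that do not depend on $n$. Introduce the relative perturbation $\Z_n=(g(\X_n)+\xi_n)/S_n$ and put $T_n=\Z_nu$. Then \eqref{rec} gives
\[
\X_{n+1}=\X_nM+S_n\Z_n,\qquad S_{n+1}=S_n(1+T_n),\qquad |T_n|\leq\|\Z_n\|.
\]

\medskip\noindent\textbf{Step 1: the exponent.}
Choose $\theta\neq0$ with the sign of $d_1/2-c_1$, and so close to $0$ that
\[
|\theta|<\frac{(1-\alpha)\delta}{2}\qquad\text{and}\qquad 3\kappa:=\theta\Big(\frac{1-\theta}2\,d_1-c_1\Big)>0.
\]
In particular $|\theta|<1$. The first condition and (B2) give
\begin{equation}\label{rest}
S_n^{|\theta|}\,\esp\big(\|\Z_n\|^p\mid\F\big)=O\big(S_n^{|\theta|+(\alpha-1)(1+\delta/2)}\big)=o\big(S_n^{\alpha-1}\big).
\end{equation}
Let $Q(t)=1+\theta t-\frac12\theta(1-\theta)t^2$ be the second-order Taylor polynomial of $(1+t)^\theta$. Since $\xi_n$ is conditionally centred,
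\[
q_n:=\esp\big(Q(T_n)\mid\F\big)=1+\theta S_n^{\alpha-1}\left(\frac{g(\X_n)u}{S_n^\alpha}-\frac{1-\theta}2\cdot\frac{\sigma^2(\X_n)+(g(\X_n)u)^2}{S_n^{1+\alpha}}\right).
\]
By (B1), the bracket is bounded for large $S_n$, so $q_n=1+o(1)$. Moreover, the bracket tends to $-3\kappa/\theta$ when $S_n\to\infty$ and $\|\Y_n\|/S_n\to0$. So there is $\varepsilon>0$ such that
\begin{equation}\label{cone}
q_n\leq1-2\kappa S_n^{\alpha-1}\quad\text{if $S_n$ is large and }\|\Y_n\|\leq2\varepsilon S_n.
\end{equation}

\medskip\noindent\textbf{Step 2: the weight.}
By \eqref{PF}, the formula $N(\x)=\varepsilon^{-1}\sup_{j\geq0}\lambda^{-j}\|\x(M^j-uv)\|$ defines a seminorm on $\R^d$, and
\[
\|\y\|/\varepsilon\leq N(\x)\leq C\|\x\|,\qquad N(\x M)\leq\lambda N(\x).
\]
The lower bound is the term $j=0$, and the last inequality is a shift of $j$, since $Muv=uv$. Define
\[
W_n=\max\big(1,\,N(\X_n)/S_n\big),\qquad V_n=S_n^\theta\,W_n.
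\]
As $\|\X_n\|\leq CS_n$, we have $1\leq W_n\leq b$ for some constant $b$, which gives the stated bounds on $V_n$.

Let $\mu=(1+\lambda)/2$. If $\eta\in(0,1/2)$ is fixed small enough, then $\|\Z_n\|\leq\eta$ implies
\[
\frac{N(\X_{n+1})}{S_{n+1}}\leq\frac{\lambda N(\X_n)+C\eta S_n}{(1-\eta)S_n}\leq\frac{\lambda+C\eta}{1-\eta}\,W_n\leq\mu W_n,
\]
and so $W_{n+1}\leq\max(1,\mu W_n)$. Since $1/2<\mu<1$, we obtain
\begin{equation}\label{weight}
W_{n+1}\leq\mu_nW_n\quad\text{if }\|\Z_n\|\leq\eta,\qquad\text{where }\mu_n=\begin{cases}1&\text{if }W_n\leq2,\\ \mu&\text{if }W_n>2.\end{cases}
\end{equation}

\medskip\noindent\textbf{Step 3: the drift.}
We claim that, whatever the size of $\Z_n$,
\begin{equation}\label{path}
\frac{V_{n+1}}{\mu_nV_n}\leq Q(T_n)+CS_n^{|\theta|}\|\Z_n\|^p.
\end{equation}
If $\|\Z_n\|\leq\eta$, then by \eqref{weight} and Taylor's formula the left-hand side is at most $(1+T_n)^\theta\leq Q(T_n)+C|T_n|^3$. This suffices because $p\leq3$ and $S_n\geq1$.

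If $\|\Z_n\|>\eta$, the left-hand side is at most $2b\,(S_{n+1}/S_n)^\theta$. Here $(S_{n+1}/S_n)^\theta$ is at most $S_n^{|\theta|}$ when $\theta<0$, because $S_{n+1}\geq1$, and at most $1+\|\Z_n\|$ when $\theta>0$. Also $|Q(T_n)|\leq(1+\|\Z_n\|)^2\leq C\|\Z_n\|^p$. So the left-hand side and $|Q(T_n)|$ are both at most $CS_n^{|\theta|}\|\Z_n\|^p$, and \eqref{path} holds again.

Taking conditional expectations in \eqref{path} and using \eqref{rest}, we get
\[
\frac{\esp(V_{n+1}\mid\F)}{V_n}\leq\mu_n\big(q_n+o(S_n^{\alpha-1})\big).
\]
If $W_n\leq2$, then $\mu_n=1$ and $\|\Y_n\|\leq2\varepsilon S_n$, so by \eqref{cone} the right-hand side is at most $1-\kappa S_n^{\alpha-1}$ for large $S_n$. If $W_n>2$, the right-hand side is $\mu+o(1)$ with $\mu<1$, which is again at most $1-\kappa S_n^{\alpha-1}$ for large $S_n$. This proves \eqref{drift}. \qed

\end{document}
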